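# A Real, Gauge-Independent Thermal Effective Potential and Its Renormalization to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a resummed thermal effective potential that is real, gauge independent and renormalized by vacuum counterterms at every loop order. Thermal masses are added and subtracted as gauge-invariant functions of the gradient-flowed Higgs field and Polyakov loop, and no high-temperature expansion is made. For one Higgs doublet the potential is real at all nonzero field values and all temperatures, including the region where the ring-improved potential is complex.

## 1 Introduction

The order and strength of the electroweak phase transition are usually read off from the effective potential. Near the transition its loop expansion has to be resummed, because the static bosonic modes acquire large thermal masses [1, 2]. One would like the resummed potential to be real, to need no temperature-dependent counterterms, and to give gauge-independent predictions. Palma and Vergara [3] showed how to meet the first two requirements at one loop without expanding at high temperature, as long as the squared plasma masses are positive.

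Later work has addressed these requirements separately. Self-consistent approximations can be renormalized in the vacuum [4], but their truncations depend on the gauge [5]. Strict expansions are gauge independent [6], and have been combined systematically with resummation in the three-dimensional effective theory, which assumes high temperature. That assumption has recently been removed at two loops, for a scalar–Yukawa model [7] and for scalar theories and the Abelian Higgs model in Landau gauge [8]; see also [9]. The potential of [7] is still complex where the resummed squared mass is negative. A shift of the mass parameter can make the one-loop potential real [10].

Closest to our aim is the potential for $\Phi^\dagger\Phi$ of Buchmüller, Fodor and Hebecker [11]. It is gauge independent and involves no tachyonic masses, and it was computed through two loops in the high-temperature regime. An obstacle to resumming it directly in four dimensions is that a Debye mass term breaks non-Abelian gauge invariance [12].

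In this letter we meet the three requirements together, at arbitrary loop order and for arbitrary masses. We first show that *any* gauge-invariant trial potential, including Debye masses, can be used as the starting point of the loop expansion. We then remove the restriction to positive plasma masses. To our knowledge neither has been done to all orders before.

Several ingredients are borrowed: adding and subtracting a term at different loop orders [13], the Polyakov loop as an invariant form of $A_0$ [14], the finiteness of the gradient flow [15, 16], the flowed $\Phi^\dagger\Phi$ as an order parameter [17], and the Legendre transform of [11].

Two qualifications apply throughout. We assume that dimensional regularization respects BRS symmetry, which for chiral fermions is an assumption about $\gamma_5$. Also, an unbroken non-Abelian group causes the known infrared divergences from four loops on [18], and we do not cure them.

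## 2 The ring-improved way

Consider first the $\lambda\phi^4$ theory, with $U=-\frac12\nu^2\phi^2+\frac{\lambda}{4!}\phi^4$, $m^2=U''(\phi)$, $\Pi=\lambda T^2/24$ and $m_{pl}^2=m^2+\Pi$. We work at $T>0$ in $D=4-2\epsilon$ dimensions and write

$$
P=(\omega_n,\mathbf p),\qquad \int_p=\int\frac{d^{D-1}p}{(2\pi)^{D-1}},\qquad \int_P=T\sum_n\int_p .
$$

Resumming only the static mode gives the ring-improved potential

$$
U_{ring}=U+\frac T2\int_p\ln(p^2+m_{pl}^2)+\frac T2\sum_{n\ne0}\int_p\ln(P^2+m^2). \tag{1}
$$

Its poles are those of the vacuum theory. Giving the mass $\Pi$ to all modes would instead produce a pole proportional to $\Pi m^2$, which is the objection raised in [3].

With $m^2\to m^2-i0$, each logarithm has imaginary part $-\pi$ where its argument is negative. Hence

$$
\mathrm{Im}\,U_{ring}=-\frac T{12\pi}\Big[(-m_{pl}^2)_+^{3/2}+\sum_{n\neq0}(-m^2-\omega_n^2)_+^{3/2}\Big], \tag{2}
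$$

where $x_+=\max(x,0)$. The potential is therefore complex near the origin whenever $T^2<24\nu^2/\lambda$. The second term appears for $T<\nu/2\pi$, and no resummation of static modes removes it. In a gauge theory the analogue of (1) also depends on the gauge.

## 3 Resummation with flowed fields

The idea is to switch the thermal mass off smoothly at large momentum. In the $\lambda\phi^4$ theory we add and subtract $\frac12\Pi\chi^2$, with $\chi=e^{t\partial^2}\Phi$. To first order this gives

$$
U_t=U+\frac12\int_P\ln\big(P^2+m^2+\Pi e^{-2tP^2}\big). \tag{3}
$$

The poles do not involve $\Pi$, and the argument of the logarithm is at least $m_{pl}^2+(1-2t\Pi)P^2$.

This reproduces (1) up to terms of two-loop size. Take $t=1/(8\pi^2T^2)$, $m_{pl}^2>0$ and $\Pi\le2\pi^2T^2$. The static mode contributes to $\partial(U_t-U_{ring})/\partial m^2$ a positive amount no larger than

$$
T\,\Pi\int_p\frac{1-e^{-2tp^2}}{p^4}=\frac{\Pi}{4\pi^{5/2}} .
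$$

For the other modes $P^2+m^2\ge P^2/2$. They contribute a negative amount of modulus at most $(\Pi/4\pi^2)\sum_{n\ge1}e^{-n^2}/n$, which is smaller. Thus $|\partial(U_t-U_{ring})/\partial m^2|\le\Pi/(4\pi^{5/2})$.

Unlike the separation of the static mode, this smoothing can be made gauge covariant.

**Definition of the expansion.** Consider any renormalizable gauge theory with action $S$, real scalars $\Phi$, scalar potential $U$ and arbitrary fermions, at zero chemical potentials. Write $D_\mu=\partial_\mu+A_\mu$ and $A_\mu=A^a_\mu\theta^a$, where the antisymmetric generators $\theta^a$ include the couplings. We renormalize by minimal subtraction and fix the gauge by adding $F^aF^a/2\xi$, with

$$
F^a=\partial_\mu A_\mu^a+\xi\,(\theta^av)\cdot\Phi,\qquad \xi>0 .
$$

The flowed fields solve

$$
\partial_sB_\mu=D_\nu G_{\nu\mu}+D_\mu\partial_\nu B_\nu,\qquad
\partial_s\chi=D^2\chi-(\partial_\nu B_\nu)\chi , \tag{4}
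$$

where $D_\mu$ and the field strength $G_{\mu\nu}$ are built from $B$. At $s=0$, $B$ is the bare gauge potential, including the bare couplings, and $\chi=\zeta\Phi_{bare}$. The constant matrix $\zeta$ commutes with the gauge group and is fixed below.

Let $L(x)$ be the Polyakov loop of $B$ at flow time $t$, based at $x$. Its logarithm defines the adjoint field

$$
\mathcal A(x)=-T\ln L(x)=T\int_0^{1/T}dx_0\,B_0+O(B^2).
$$

We choose an invariant function $W(\chi)$ and a covariant symmetric matrix $\Pi(\chi)$, both smooth near the background. They may depend on $T$ in any way. We put

$$
K=\int d^Dx\,\Big[W(\chi)+\tfrac12\mathcal A^a\Pi_{ab}(\chi)\mathcal A^b\Big]_{s=t}. \tag{5}
$$

The last terms in (4) only generate an $s$-dependent gauge transformation, and without them the flow is covariant. So $K$ is a gauge-invariant functional of the bare fields.

We use the weight $\exp\{-[S+(1-\hbar)K]/\hbar\}$, expand in $\hbar$, and set $\hbar=1$ after truncating. If $f_l(z)$ is the $l$-loop free energy density for the action $S+zK$, the resummed free energy through order $N$ is

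$$
f^{[N]}=\sum_{l+k\le N}\frac{(-1)^k}{k!}\,\partial_z^kf_l(1). \tag{6}
$$

We expand about a constant field $\phi_*$ that satisfies the following conditions.

- **(a)** It is a stationary point of $U+W$. The Hessian $M^2=U''+W''$ is non-negative and vanishes only along the gauge directions $\theta^a\phi_*$.
- **(b)** All eigenvalues of $2tW''(\phi_*)$ are smaller than one.
- **(c)** $\Pi(\phi_*)$ is non-negative, and positive on the unbroken generators.

Nothing is required of the tree-level masses $U''$, and (b) can always be met by decreasing $t$.

We take $v=\phi_*$. The renormalization of $\Phi$ then includes a shift proportional to this gauge parameter. The shift is a change of integration variable and drops out of the free energy. If a subgroup $H$ is unbroken, we temporarily give the gauge and ghost fields a mass $\kappa$, with its own vacuum counterterms proportional to $\kappa^2$.

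**The propagators.** Put $\Phi=\phi+\eta$ with constant $\phi$. The second equation in (4) reads

$$
\partial_s\chi=\partial^2\chi+2B_\mu\partial_\mu\chi+B_\mu B_\mu\chi .
$$

To first order, $B=e^{-sP^2}A$ and $\chi=\phi+e^{-sP^2}\eta$. The second-order part of $\int d^Dx\,\chi$ at time $t$ is $\int d^Dx\,(2A_\mu\partial_\mu\eta+A_\mu A_\mu\phi)$, with each Fourier mode weighted by

$$
h(P)=\int_0^tds\,e^{-2sP^2}=\frac{1-e^{-2tP^2}}{2P^2},\qquad 0<h\le t .
$$

Differentiating the invariance condition $W'(\phi)\cdot\theta^a\phi=0$ gives $W''\theta^a\phi=\theta^aW'$. With $X_\mu=\partial_\mu\eta+A_\mu\phi$, it follows that

$$
W'\cdot(2A_\mu\partial_\mu\eta+A_\mu A_\mu\phi)=-X_\mu\cdot W''X_\mu+\partial_\mu\eta\cdot W''\partial_\mu\eta .
$$

We add the term $\frac12e^{-2tP^2}\eta^\dagger W''\eta$ and use $e^{-2tP^2}=1-2P^2h$. The terms $hP^2\eta^\dagger W''\eta$ cancel. The bosonic quadratic form of $S+K$ is then

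$$
\begin{aligned}
Q(P)={}&\tfrac14|P_\mu A_\nu-P_\nu A_\mu|^2+\tfrac12X_\mu^\dagger Z X_\mu+\tfrac12\eta^\dagger M^2\eta\\
&+\tfrac12\delta_{n0}\,e^{-2tp^2}A_0^\dagger\Pi A_0+\frac1{2\xi}\big|iP\cdot A+\xi R_v^T\eta\big|^2+\tfrac12\kappa^2|A|^2,
\end{aligned}\tag{7}
$$

$$
Z(P)=1-2h(P)W'' . \tag{8}
$$

Here $R$ and $R_v$ are the matrices with columns $\theta^a\phi$ and $\theta^av$. The ghost kernel is $P^2+\xi R_v^TR+\kappa^2$.

At $\phi=\phi_*$ we have $Z>0$ by (b), so every term in (7) is non-negative. A null vector must annul each of them.

For $P\ne0$, the first term forces $A_\mu=iP_\mu\omega$ and the second forces $\eta=-R\omega$. The gauge-fixing term then gives $(P^2+\xi R^TR)\omega=0$, so $\omega=0$.

For $P=0$, the second and last terms give $A=0$. The third puts $\eta$ in the range of $R$, and the gauge-fixing term gives $R^T\eta=0$, so $\eta=0$.

Since $Q$ grows like $P^2$, the form $Q/(1+P^2)$ has a positive lower bound. This bound survives small changes of $\phi$ and of the parameters. The ghost and fermion kernels are also invertible, so no propagator is singular anywhere in the region of integration.

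**Renormalization of the flow.** Lüscher and Weisz [15] proved the following, for any matter multiplet and to all orders. Once the four-dimensional theory is renormalized, the correlation functions of $B$ and of the flowed ghost $d$ are finite at positive flow time, including at coincident points.

They impose the flow equations with Lagrange multipliers of dimension three. Flow lines are retarded and form no closed loops, so every loop is damped by a Gaussian unless its flow times tend to zero. Any new divergence is therefore a local term at $s=0$, of dimension at most four, containing a multiplier. For $B$ and $d$ they exclude such terms by BRS symmetry. These terms already have dimension four, so $v$ and $\kappa$ cannot affect them.

The same power counting applies to $\chi$, as it does to flowed quarks [16]. If $\Lambda$ is the multiplier of $\chi$, the only possible divergence is

$$
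\int d^Dx\;\Lambda\cdot(\alpha\Phi+\beta v+u)\big|_{s=0}.
$$

Global symmetry, with $v$ transforming as $\Phi$, implies that the matrices $\alpha$ and $\beta$ commute with the gauge group and that the constant vector $u$ is a singlet. Singlet components of $\chi$ obey the free heat equation, so their multipliers enter no vertex. Thus $u=0$. The term $\alpha\Phi$ is absorbed in $\zeta$.

To exclude $\beta v$, we use the BRS transformation $\delta_B\chi=-d\chi$ at $T=\kappa=0$. The identity $\langle\delta_B(\chi\,\bar c^a)\rangle=0$ relates $\langle d\chi\,\bar c^a\rangle$ to $\langle\chi F^a\rangle/\xi$. At the lowest order at which $\beta v$ occurs, it adds to $\chi$ the solution of (4) with constant initial value $\beta v$. This solution is $\beta v+O(B^2)$.

The first correlator then acquires the divergence $\langle d^b\bar c^a\rangle\,\theta^b\beta v$. The second acquires none at that order, since $\langle F^a\rangle=0$. Hence $\theta^b\beta v=0$ for all $b$. So $\beta v$ is a singlet, and is absent for the same reason as $u$.

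By induction on the loop order, one matrix $\zeta$ makes all flowed correlators finite. The divergences are local, so the same counterterms work at any temperature [19] and in any constant background. In particular $\zeta$ is a vacuum constant, independent of $t$, $W$ and $\Pi$.

**Finiteness of the resummed theory.** We cannot simply expand in $K$, because the propagators of $S$ may be tachyonic. We use analytic continuation instead.

Replace $K$ by $zK$ and $U$ by $U+\frac12\sigma\Phi^2$. Let $V_l(\phi;z,\sigma)$ be the sum of the $l$-loop one-particle irreducible vacuum diagrams, with counterterms, at a fixed $\phi$ near $\phi_*$. Choose $\sigma_0>0$ so large that $U''+zW''+\sigma_0>0$ for $0\le z\le1$, and consider the path

$$
(z,\sigma):\quad(0,\sigma_0)\ \to\ (1,\sigma_0)\ \to\ (1,0).
$$

The positivity argument for (7) holds along this path, and hence in a connected open neighbourhood of it.

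In that neighbourhood the propagators are analytic in $(z,\sigma)$, with large-momentum expansions that are uniform on compact sets. The vertices are polynomial in $(z,\sigma)$. The dimensional continuation is defined by subtracting finitely many terms of these expansions, which preserves analyticity. The coefficient of each pole $\epsilon^{-j}$ in $V_l$ is therefore analytic in $(z,\sigma)$.

Now take $z=0$ and $\sigma$ near $\sigma_0$. The $k$-th $z$-derivative of the vacuum functional, with a constant source for $\Phi$, is a connected correlator of $k$ factors $K$ in an ordinary massive theory. At a given order only finitely many Taylor terms of $K$ contribute, and each is a product of flowed fields at time $t>0$. These correlators are finite by the preceding step.

The Legendre transformation preserves finiteness, since the Hessian at $P=0$ is invertible. So the pole coefficients of $V_l$ vanish, together with all their $z$-derivatives, on an interval of the line $z=0$. By analyticity they vanish in the whole neighbourhood, including near $(1,0)$.

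Finally, $f_l(z)$ is obtained by making $\sum_l\hbar^lV_l$ stationary order by order. It is a polynomial in the $V_k$, their derivatives and the inverse tree-level Hessian. There are no vector tadpoles, because $S+zK$ is invariant under spatial rotations and under the rotation by $\pi$ in the $(x_0,x_1)$ plane, which sends $\mathcal A\to-\mathcal A$. Every term of (6) is therefore finite.

**Reality.** The bosonic action, $K$ and the ghost determinant are real. Hermiticity of the Lagrangian implies that conjugating the fermion determinant is equivalent to reflecting $x_0\to-x_0$, $A_0\to-A_0$. This reflection inverts the Polyakov loop and leaves $K$ unchanged.

The sum of the diagrams of a given order therefore equals its complex conjugate, provided that no contour has to be moved and no determinant changes sign. The positivity of (7) guarantees both. Hence each $f_l(z)$ is real.

**Gauge independence.** Set $\kappa=0$, and hold $\zeta$ and the bare couplings fixed. Since $K$ is gauge invariant, the action is BRS invariant for every $z$. A change of $\xi$ or $v$ changes it by a BRS variation, whose expectation value vanishes at a stationary point [20]. Each $f_l(z)$ is thus gauge independent in $D$ dimensions, identically in $z$, and so is (6).

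**Removal of $\kappa$.** By (a) and (c), the only massless static fields are the spatial gauge fields of $H$ and their ghosts. The vertices of $K$ are entire functions of the spatial momenta, so the standard infrared analysis [18] applies unchanged.

An infrared divergence of the free energy corresponds to an ultraviolet divergence of the vacuum energy in the three-dimensional pure gauge theory of $H$. That divergence has dimension three. The only coupling of positive dimension is the non-Abelian $g_H^2T$, and its third power first occurs at four loops. The limit $\kappa\to0$ therefore exists at all orders for Abelian $H$, and through three loops otherwise.

We have arrived at the following result.

> **Result 1.** Under (a)–(c), the resummed free energy $f^{[N]}$ is real, gauge independent and finite. Its only counterterms are those of the vacuum theory and the vacuum constant $\zeta$. This holds for every $N$ if the unbroken group is Abelian or trivial, and for $N\le3$ otherwise. In the latter case reality and ultraviolet finiteness hold for every $N$ with $\kappa>0$.

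The proof also covers any further parameter on which $K$ depends analytically, and derivatives with respect to it. It covers a sum of terms with different flow times as well, with $Z=1-2\sum_ih_iW_i''$ required to be positive.

Since $W$ is arbitrary, it may contain the thermal cubic term or a Coleman–Weinberg logarithm. The expansion can then start at a radiatively generated minimum that $U$ does not possess.

## 4 Results for the Standard Model

We write the doublet as four real fields, with $U=-\frac12\nu^2\Phi^2+\frac\lambda{4!}(\Phi^2)^2$. Let $K_D$ be the functional (5) with $W=0$ and the Debye masses

$$
\Pi=\tfrac{11}6T^2\,\mathrm{diag}(g_2^2,g_2^2,g_2^2,g_1^2),
$$

together with $2g_3^2T^2$ for the gluons. Instead of choosing a scalar thermal mass, we follow [11] and introduce a source:

$$
S+(1-\hbar)K_D+\frac J2\int d^Dx\,(\chi^2-\hbar\rho_T),\qquad \rho_T=4\int_P\frac{e^{-2tP^2}}{P^2}. \tag{9}
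$$

The finite constant $\rho_T$ removes the free fluctuations from the order parameter. If $f(J)=\sum_l\hbar^lf_l(J)$ now denotes the resummed free energy of (9), we define

$$
\rho=2\frac{\partial f}{\partial J},\qquad V(\rho)=f-\tfrac12J\rho=\sum_l\hbar^lV_l(\rho). \tag{10}
$$

Stationary points of $V$ have $J=0$, where (9) reduces to $S$ at $\hbar=1$.

For $J<\nu^2$ the classical minimum is at $\phi_*^2=6(\nu^2-J)/\lambda$, and $f_0=-3(\nu^2-J)^2/2\lambda$. Since $f_0''=-3/\lambda\ne0$, eq. (10) can be inverted order by order. Each $V_l$ is a polynomial in the $f_k$ and their derivatives, evaluated at

$$
J=\nu^2-\lambda\rho/6 . \tag{11}
$$

For example, $V_0=U(\sqrt\rho)$, $V_1=f_1$ and $V_2=f_2+\lambda f_1'^2/6$.

At the value (11), the Hessian $M^2$ has three zero eigenvalues, along the gauge directions, and one equal to $\lambda\rho/3$. Condition (a) therefore holds for every $\rho>0$. Moreover $W''=J<\nu^2$, so (b) holds for every $\rho$ once $2t\nu^2<1$. Neither condition involves the temperature, and Result 1 gives the following.

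> **Result 2.** Let $2t\nu^2<1$. For every $\rho>0$ and every $T>0$, each $V_l(\rho)$ is real, gauge independent and renormalized by vacuum counterterms. This holds at all orders in the electroweak theory, where only electromagnetism is unbroken. With gluons it holds through three loops, and beyond that in the regulated sense of Result 1.

Scalar ring diagrams need no separate treatment. Adding a thermal mass term $\frac12(1-\hbar)\Pi_\Phi(\chi^2-\hbar\rho_T)$ to (9) merely shifts $J$. It changes $V$ by $\frac12(1-\hbar)\Pi_\Phi\rho$, which vanishes at $\hbar=1$ in every truncation beyond tree level.

The construction extends to any scalar sector. Near a generic orbit, choose polynomial invariants $p_a$ as local coordinates on the space of orbits, write $U=u(p)$, and couple a source to each $p_a(\chi)$. At the point $\bar p$ take $W=\frac12\gamma|p-\bar p|^2$. For the source that makes $\bar p$ stationary,

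$$
M^2=(\nabla p)^T(u''+\gamma)\nabla p .
$$

Condition (a) then holds whenever $u''+\gamma>0$, and (b) holds for small $t$. Truncations depend on $\gamma$, which may be set to zero wherever $u''>0$.

**The first order.** For one doublet, $Z=1-J(1-e^{-2tP^2})/P^2$ is a number. Let $m_V^2=R^TR$ be the electroweak mass matrix, with eigenvalues $g_2^2\rho/4$ (twice), $(g_2^2+g_1^2)\rho/4$ and $0$.

For a broken generator of mass $m_a$, the longitudinal mode $a$ and the Goldstone mode $\eta$ enter (7) through

$$
Z\,\big||P|\eta+m_aa\big|^2+\xi^{-1}\big||P|a-\xi m_a\eta\big|^2 .
$$

This form has determinant $Z(P^2+\xi m_a^2)^2/\xi$. The ghosts cancel the squared factor, and $\int_P\ln\xi=0$, so the gauge parameter disappears explicitly. Omitting the field-independent gluon and light-fermion terms, we find

$$
\begin{aligned}
V_1(\rho)={}&\frac12\int_P\Big\{(D-1)\,\mathrm{tr}\ln(P^2+Zm_V^2)+3\ln(ZP^2)+\ln\big(ZP^2+\tfrac\lambda3\rho\big)-4\ln P^2\Big\}\\
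&+\frac T2\int_p\ln\det\Big[1+e^{-2tp^2}\,\Pi\,(p^2+Zm_V^2)^{-1}\Big]\\
&-6\int_{P,\,\rm ferm}\ln\big(P^2+\tfrac12y^2\rho\big)-\tfrac12J\rho_T+\text{counterterms},
\end{aligned}\tag{12}
$$

where $y$ is the top Yukawa coupling. Every logarithm has a positive argument for $P\neq0$.

Eq. (12) can be put in a form suited to numerical work. Each bosonic kernel in the first line is $k=P^2+a+b/P^2$, up to Gaussian terms. For a scalar, $a$ is its tree-level squared mass and $b=0$. For a vector, $a=m_a^2$ and $b=-Jm_a^2$.

Let $j(x)=\frac12\int_P\ln(P^2+x)$ be the usual one-loop function. For any $x>0$, put $\Delta=P^2+x$ and $c=\frac12(a-x)^2-b$. Then

$$
\frac12\int_P\ln k=j(x)+(a-x)j'(x)+c\,j''(x)+\frac12\int_P\Big[\ln\frac k\Delta-\frac{a-x}\Delta+\frac c{\Delta^2}\Big]. \tag{13}
$$

The last integrand is real and falls like $P^{-6}$. The thermal function is needed only at one positive argument.

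Eq. (13) also provides a check. Since $j$ has the pole $-x^2/64\pi^2\epsilon$, each mode has the pole $-(a^2-2b)/64\pi^2\epsilon$. The $a^2$ terms are the vacuum poles of the Landau-gauge potential. The $b$ terms add up to

$$
-\frac{3C\,J\rho}{32\pi^2\epsilon},\qquad C=\tfrac14(3g_2^2+g_1^2).
$$

The source term cancels this pole if the initial value of $\chi$ is the renormalized Landau-gauge field times $1+3C/32\pi^2\epsilon$. That factor is exactly the gauge part of the vacuum field renormalization. So $\zeta$ has no term of order $g^2$, in agreement with the independent vacuum calculation of [21].

**The high-temperature limit.** Let $\lambda\sim y^2\sim g^2$, $\nu\sim gT$ and $\rho\sim1/t\sim T^2$. For $n\ne0$ we expand the logarithms to first order in $k-P^2$. For $n=0$ we expand in $1-e^{-2tp^2}$, and the remainder is controlled by the same integral as in the comparison of (3) with (1). The terms linear in $Je^{-2tP^2}$ cancel $-\frac12J\rho_T$. Up to a field-independent constant, and with the renormalization scale of order $T$,

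$$
V_0+V_1=U+\tfrac12\Pi_\Phi\rho-\frac T{12\pi}\Big[\big(\tfrac\lambda3\rho\big)^{3/2}+2\,\mathrm{tr}\,m_V^3+\mathrm{tr}\,(m_V^2+\Pi)^{3/2}\Big]+O(g^4T^4), \tag{14}
$$

where

$$
\Pi_\Phi=\Big(\frac\lambda{12}+\frac{3g_2^2+g_1^2}{16}+\frac{y^2}4\Big)T^2 .
$$

This has the thermal mass and the screened cubic term of the ring-improved potential [2], with the scalar contribution found in [11].

The symmetric phase is covered by Result 1 with $\phi_*=0$ and $J=(1-\hbar)\Pi_\Phi$, for $\nu^2<\Pi_\Phi<1/2t$. Equating its free energy with the minimum of the truncated $V(\rho)$ gives a gauge-independent critical temperature, through the three loops that perturbation theory allows in that phase.

These results concern the individual terms of the expansion, and we have not evaluated them numerically. The terms need not decrease when the vector masses are of order $g^2T$ or smaller. Between the minima, $V(\rho)$ describes the homogeneous branch rather than the convex exact potential. Within these limits, the reality and vacuum renormalization obtained in [3] at one loop extend to every order, without a condition on the plasma masses, and hold together with gauge independence.
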